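\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{obs}[lemma]{Observation}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}

\title[A Short Proof of the Amerik--Guseva Theorem]{A Short Proof of the Amerik--Guseva Theorem on the Characteristic Foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\begin{definition}
A compact K\"ahler manifold $X$ is called irreducible holomorphic symplectic if $\pi_1(X)$ is trivial and $H^0(X,\Omega^2_X)=\mathbb{C}\omega$ for a form $\omega$ which is non-degenerate at every point. The characteristic foliation of a smooth divisor $D\subset X$ is the line subbundle $\F=\ker(\omega|_D)$ of $T_D$.
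\end{definition}

The leaves of $\F$ are seldom compact. By the work of Hwang and Viehweg \cite{HV} and of Amerik and Campana \cite{AC}, when $\dim X\ge 4$ they are all compact only if $D$ is uniruled. They need not be Zariski dense either: if $D$ is pulled back from the base of a lagrangian fibration, every leaf stays in a fiber. Amerik and Guseva \cite{AG} proved the following converse for fourfolds, of which we give a short proof.

\begin{theorem}\label{main}
Let $D$ be a smooth irreducible divisor in an irreducible holomorphic symplectic fourfold $X$. Assume that the general leaf of $\F$ is not compact, and that $D$ has a rational fibration $p\colon D\dashrightarrow C$ over a curve such that each leaf lies in the closure of a fiber. Then $p$ extends to an almost holomorphic lagrangian fibration $f\colon X\dashrightarrow B$, and the general fiber of $p$ is a torus.
\end{theorem}

Here $X$ need not be projective. A rational fibration is a dominant meromorphic map with irreducible general fiber, and we take $C$ smooth. The first assumption is used only in its weak form: the compact leaves lie in a countable union of proper analytic subsets of $D$.

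The proof in \cite{AG} uses Brunella's theory of foliations and the classification of surfaces to show that a general fiber is a torus or a properly elliptic surface. Most of the work goes into excluding the second case, through a study of how the deformations of such a surface intersect. The fibration then comes from the answer to Beauville's question on lagrangian tori \cite{A,GLR,HW}. Another proof, for projective $X$, is given by Anella and Huybrechts \cite[\S\S 5.1--5.2]{AH}. It shows that the Beauville--Bogomolov square $q(D)$ vanishes, using Abugaliev's density theorem \cite{Ab}, and that $D$ is nef, using the Bogomolov--McQuillan theorem. It ends with abundance for threefolds and the extension theorem of \cite{DHP}; for this last step one can now also quote the hyperk\"ahler SYZ conjecture, proved in the preprints \cite{EM,O}.

We need none of these results. The main point is that $q(D)$ is an integral over $C$ of a non-negative density, which vanishes at a very general point only if the fiber there is a torus. So the easy inequality $q(D)\le 0$ already produces a torus, and elliptic surfaces never have to be considered. Besides textbook material we use three foundational facts, recalled where they are applied: Huybrechts' criterion for bigness, the unobstructedness of lagrangian tori, and the compactness of cycle spaces.

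In the next section we show that $\F$ is defined on a very general fiber $S$ by a closed one-form and has no compact leaf there. In the third section we compute $q(D)$ and find a torus. In the last one we construct $f$ by a dimension count, using the absence of compact leaves once more.

\section{Closed one-forms and the geometry of $S$}

An analytic subset of a manifold with a smooth foliation by curves is called invariant if it is a union of leaves. It is enough for this that the foliation be tangent to its smooth locus, since the local flows then preserve the subset. An invariant compact curve is a finite union of compact leaves.

\begin{obs}\label{inv}
Every lagrangian surface $Z\subset D$, possibly singular, is invariant.
\end{obs}

Indeed, $\F=T_D^{\perp}\subset T_Z^{\perp}=T_Z$ at the smooth points of $Z$.

We first resolve $p$, keeping the foliation smooth. Locally $D=\Delta\times T$, where $T$ is a surface and $\F$ is tangent to the discs $\Delta\times\{y\}$. Being constant along the leaves, $p$ comes from a meromorphic map on $T$, and this map is resolved by blowing up its indeterminacy points finitely many times. Hence, blowing up the indeterminacy locus of $p$ repeatedly, we get a modification $\mu\colon D'\to D$, locally of the form $\Delta\times T'\to\Delta\times T$, such that $p'=p\circ\mu$ is holomorphic. The foliation lifts to a smooth foliation on the K\"ahler manifold $D'$. We keep the letters $\F$ and $\omega$ on $D'$; the foliation still lies in the kernel of the form. The fibers of $p'$ and the exceptional divisor $E$ are invariant.

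Let us call $S=S_t=p'^{-1}(t)$ a \emph{good fiber} if $t$ is a regular value of $p'$, $S\not\subset E$, and the compact leaves do not cover any non-empty open subset of $S$. A proper analytic subset of $D'$ contains only finitely many fibers. So by our assumption and Baire's theorem, all but countably many fibers are good.

Let $S$ be a good fiber, and write $t$ also for a local coordinate on $C$. The form $\omega$ vanishes on the rank two bundle $T_S$, which contains $\F$. Therefore at the points of $S$ we have
\begin{equation}\label{eta}
\omega=dt\wedge\eta,
\end{equation}
where $\eta$ is unique modulo $dt$. Thus $\eta=\eta_t$ is a well-defined holomorphic one-form on $S$. It vanishes on $\F$ and has no zeros outside $E$. It is closed because $S$ is compact K\"ahler. The next lemma is the classical stability argument for a foliation given by a closed form.

\begin{lemma}\label{noleaf}
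A good fiber contains no compact leaf. Hence it contains no invariant analytic subset other than itself and the empty set.
\end{lemma}

\begin{proof}
Suppose that $L\subset S$ is a compact leaf. Since $\eta$ restricts to zero on $L$, it has no periods in a tubular neighbourhood $V$ of $L$. So $\eta=dh$ on $V$, with $h$ holomorphic and $h|_L=0$. In a chart of the foliation, $h$ is a non-constant function of the transverse coordinate alone. After shrinking $V$ we may therefore assume that $h^{-1}(0)=L$.

Take a neighbourhood $W\Subset V$ of $L$, and $\delta>0$ such that $|h|\ge\delta$ on $\partial W$. For $|c|<\delta$ the level set $W\cap h^{-1}(c)$ is an invariant compact curve or is empty. So the open set $W\cap\{|h|<\delta\}$ is covered by compact leaves, a contradiction.
\end{proof}

We deduce two facts which are also the starting point of \cite{AG}.

\begin{corollary}\label{regular}
The map $p$ is holomorphic, and a good fiber is not of general type.
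\end{corollary}

\begin{proof}
If $p$ is not holomorphic, then $p'$ is non-constant on some fiber of $\mu$, so that $p'(E)=C$. For a good fiber $S$, the set $E\cap S$ is then non-empty, invariant and different from $S$, contrary to Lemma \ref{noleaf}. Thus $D'=D$ and $E$ is empty. It follows that $\eta$ has no zeros and $c_2(S)=0$, whereas a surface of general type has $c_2>0$ \cite[Proposition VII.2.4]{BPV}.
\end{proof}

From now on we work on $D$. On a good fiber we have $\F|_S=\ker\eta$, and adjunction gives $K_D=\OO_X(D)|_D$ and $K_S=K_D|_S$.

\begin{lemma}\label{positive}
If a good fiber $S$ is not a torus, then
$$\int_S c_1(K_S)\wedge i\eta\wedge\bar\eta>0.$$
\end{lemma}

\begin{proof}
If $\eta$ spanned $H^0(\Omega^1_S)$, it would be pulled back from the Albanese torus of $S$, an elliptic curve, and the leaves in $S$ would be compact. So there is a holomorphic one-form $\theta\notin\mathbb{C}\eta$. We have $\theta\wedge\eta\neq0$: otherwise, as $\eta$ has no zeros, $\theta/\eta$ would be a holomorphic function on $S$, that is, a constant. Let $\Gamma\in|K_S|$ be the divisor of $\theta\wedge\eta$.

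If $\Gamma=0$, then $\theta$ and $\eta$ trivialize $\Omega^1_S$, so the Albanese map is an \'etale covering and $S$ is a torus. Hence $\Gamma\ne0$. By Lemma \ref{noleaf} no component of $\Gamma$ is invariant, so $\eta$ restricts to a non-zero form on each of them. Since $\eta$ is closed, our integral equals $\int_\Gamma i\eta\wedge\bar\eta$, which is positive.
\end{proof}

\section{Integration along the fibers of $p$}

Up to a positive constant, the Beauville--Bogomolov square of a line bundle $\mathcal{L}$ on $X$ is
$$q(\mathcal{L})=\int_X c_1(\mathcal{L})^2\wedge\omega\wedge\bar\omega.$$
Huybrechts' criterion \cite[Proposition 1 and Theorem 2]{H} says that if $q(\mathcal{L})>0$, then $X$ is projective and one of $\mathcal{L}$, $\mathcal{L}^{-1}$ is big. We apply it as in \cite[\S 4.2]{AH}.

\begin{lemma}\label{square}
One has $q(D)\le0$.
\end{lemma}

\begin{proof}
Otherwise $X$ is projective and $D$, being effective, is big. The exact sequences
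$$0\to\OO_X((k-1)D)\to\OO_X(kD)\to K_D^{\otimes k}\to0$$
give $h^0(\OO_X(mD))\le1+\sum_{k=1}^m h^0(K_D^{\otimes k})$. If $K_D$ were not big, the right-hand side would be $O(m^3)$. So $K_D$ is big, and by Kodaira's lemma a multiple of it is the sum of an ample and an effective divisor. Then $K_S=K_D|_S$ is big for every good fiber $S$ not contained in that effective divisor, which contradicts Corollary \ref{regular}.
\end{proof}

\begin{proposition}\label{torus}
Some good fiber is a torus.
\end{proposition}

\begin{proof}
Over the regular values of $p$, formula (\ref{eta}) gives
$$(\omega\wedge\bar\omega)|_D=(i\,dt\wedge d\bar t\,)\wedge(i\eta\wedge\bar\eta).$$
Represent $c_1(K_D)$ by a smooth form; its restriction to a smooth fiber $S_t$ represents $c_1(K_{S_t})$. The singular fibers have measure zero, so by Fubini's theorem
$$q(D)=\int_D c_1(K_D)\wedge\omega\wedge\bar\omega
=\int_C\left(\int_{S_t}c_1(K_{S_t})\wedge i\eta_t\wedge\bar\eta_t\right)i\,dt\wedge d\bar t,$$
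where the two-form integrated over $C$ does not depend on the choice of the coordinate $t$. Almost every fiber is good. If no good fiber were a torus, Lemma \ref{positive} would therefore give $q(D)>0$, contrary to Lemma \ref{square}.
\end{proof}

\section{Construction of the fibration by deformation theory}

Fix a good fiber $S$ which is a torus. It is lagrangian, so its normal bundle $N_{S/X}\simeq\Omega^1_S$ is trivial, and its deformations in $X$ are unobstructed by Ran and Voisin \cite{R,V}. More precisely (see \cite[Lemma 3.1]{GLR}), the Barlet space of $X$ is smooth and two-dimensional at $[S]$, and the smooth members of its irreducible component $M$ through $[S]$ are lagrangian tori. Write $Z_m$ for the cycle corresponding to $m\in M$, and let
$$\U=\{(m,x)\in M\times X:\ x\in Z_m\}$$
be the universal family, with projections $\gamma\colon\U\to M$ and $\varepsilon\colon\U\to X$. The space $\U$ is irreducible of dimension four. By the same reference $\varepsilon$ is \'etale along $\gamma^{-1}([S])$, so it maps a neighbourhood of this fiber isomorphically onto a neighbourhood of $S$. Finally, $M$ and $\U$ are compact, as the components of the Barlet space of a compact K\"ahler manifold are compact \cite{F,L}.

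All the cycles $Z_m$ are homologous to $S$. In particular $\int_{Z_m}\omega\wedge\bar\omega=0$. The integrand is non-negative on any complex surface, so every component of every $Z_m$ is lagrangian.

Greb, Lehn and Rollenske \cite{GLR} showed, by deforming a projective $X$ to a non-projective manifold, that a lagrangian torus is a fiber as soon as some non-zero effective divisor is numerically trivial on it. For our divisor $D$ the foliation gives a direct argument.

\begin{lemma}\label{alone}
If $Z_m$ meets $S$, then $Z_m=S$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a K\"ahler form on $X$. The small deformations of $S$ fill an open subset of $X$, so one of them, say $S'$, is not contained in $D$. Since
$$\int_{S'}c_1(\OO_X(D))\wedge\kappa=\int_S c_1(K_S)\wedge\kappa=0,$$
the surface $S'$ is disjoint from $D$. Put $Y=\varepsilon^{-1}(D)$. The analytic subset $\gamma(Y)\subset M$ does not contain $[S']$, so it has dimension at most one. On the other hand $Y$ is locally given by one equation in $\U$, so it has dimension at least three at each of its points. Hence the fibers of $\gamma|_Y$, which are the sets $Z_m\cap D$, have dimension at least two at each of their points.

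Now let $x\in Z_m\cap S$. By what we have just seen, some component $Z$ of $Z_m$ passes through $x$ and lies in $D$. It is invariant by Observation \ref{inv}. Then $Z\cap S$ is a non-empty invariant analytic subset of $S$, and Lemma \ref{noleaf} gives $Z=S$. The cycles $Z_m$ and $S$ have the same volume with respect to $\kappa$, so they are equal.
\end{proof}

\medskip

\noindent{\it End of proof of Theorem \ref{main}.}
By Lemma \ref{alone} we have $\varepsilon^{-1}(S)=\gamma^{-1}([S])$. As $\varepsilon$ is proper, it is an isomorphism over a neighbourhood of $S$, and is therefore bimeromorphic. Set $B=M$ and $f=\gamma\circ\varepsilon^{-1}$. The indeterminacy locus $J$ of $\varepsilon^{-1}$ is disjoint from $S$, so $\gamma(\varepsilon^{-1}(J))$ is a proper analytic subset of $M$. Over its complement $f$ is holomorphic and proper, with the lagrangian surfaces $Z_m$ as fibers. Thus $f$ is an almost holomorphic lagrangian fibration.

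The fibers of $p$ form an irreducible family of cycles containing $S$, so they define an injective holomorphic map $j\colon C\to M$. By construction $f|_D=j\circ p$, that is, $f$ extends $p$. The smooth fibers of $p$ are smooth members of $M$, hence tori. \qed

\end{document}
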